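\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
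\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\coh}{\mathrm H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Lang}{Lang}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Supercuspidal $\GL_N(F)$-representations via extended affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any non-archimedean local field, with residue field $\mathbb F_q$ of characteristic $p$. We show that every supercuspidal representation $\pi$ of $\GL_N(F)$ occurs in the cohomology of an extended affine Deligne-Lusztig variety: the isotypic part of a suitable character lives in one degree and is a finite sum of unramified twists of $\pi$. Under a numerical condition, which is automatic if the prime-to-$p$ part of $N$ divides $q-1$, it is $\pi$ itself. For $N=2$ we also remove the restriction on the level from Ivanov's theorem on wildly ramified tori, and show that his varieties realize exceptional representations.
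\end{abstract}

\maketitle

\section{Introduction}

Extended affine Deligne-Lusztig varieties were introduced by Ivanov \cite{Iv18}, after a related construction of Stasinski \cite{St}, in order to carry Deligne-Lusztig theory over to ramified tori of a group $G$ over a local field $F$. Such a variety $X$ has commuting actions of $G(F)$ and of a group $\tG$, so each character $\theta$ of $\tG$ gives representations $\coh^i_c(X)[\theta]$ of $G(F)$. For $\GL_2$ in equal characteristic these were determined in \cite{Iv16,Iv18} for tame tori, and in \cite{Iv20} for the torus of a wild quadratic extension $E/F$ with discriminant $\fp_F^{d+1}$. The main theorem of \cite{Iv20} produces the minimal supercuspidal representations attached to $E$ whose level satisfies $2\ell(\pi)\geq 3d$. It is asked there what happens below this bound, and whether exceptional representations appear.

Our main result has no restriction on the rank, the field, the level or the ramification. Let $F$ be any non-archimedean local field, with residue field $\mathbb F_q$ of characteristic $p\neq\ell$. For an irreducible supercuspidal $\Ql$-representation $\pi$ of $\GL_N(F)$, define $e(\pi)$ by letting $N/e(\pi)$ be the number of unramified characters $\phi$ of $F^\times$ with $\pi\otimes(\phi\circ\det)\cong\pi$.

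\begin{thm}[see Section \ref{sec:proof}]\label{thm:main}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_N(F)$. There are an extended affine Deligne-Lusztig variety $X=X^r_{\underline w}(1)$ of principal congruence level, a character $\theta$ of $\tG$ and an integer $i$, such that $\coh^j_c(X)[\theta]=0$ for $j\neq i$ and the following hold.
\begin{itemize}
\item[(i)] $\coh^i_c(X)[\theta]$ is a finite direct sum of unramified twists of $\pi$, one of which is $\pi$.
\item[(ii)] One has $\coh^i_c(X)[\theta]\cong\pi$, provided that
\begin{equation}\tag{$*$}
\gcd(e(\pi),q^s+1)\leq 2\quad\text{for all } s\geq 1.
\end{equation}
\item[(iii)] If $e(\pi)=N$, then $X$ is zero-dimensional.
\end{itemize}
\end{thm}

Condition $(*)$ involves only the prime-to-$p$ part of $e(\pi)$. It holds for \emph{all} supercuspidal representations of $\GL_N(F)$ if the prime-to-$p$ part of $N$ divides $q-1$, for instance if $N=p^a$ or $N=2p^a$. For $N=3$ and $q\equiv2\bmod 3$, some $\pi$ with $e(\pi)=3$ is not of the form $\coh^0_c(X)[\theta]$ for any zero-dimensional $X$ (Proposition \ref{prop:nogo}). So the theorem becomes false if $(*)$ is deleted. We do not know whether (ii) alone, without (iii), holds unconditionally.

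For $N=2$ we also treat the varieties $X^m_{\dot w}(1)$ of \cite{Iv20} themselves. They depend on an integer $n\geq1$, with $m=2n+d-1$, and \cite{Iv20} assumes $\operatorname{char}F=2$ and $2n>d$.

\begin{thm}[see Section \ref{sec:generic}]\label{thm:GL2}
Let $E/F$ be any ramified separable quadratic extension and let $n\geq 1$ be arbitrary. Then $\tG$ is a quotient of the group $E^\times U^{n+d}$ from the theory of types, and the generic characters $\theta$ of $\tG$ are precisely the cuspidal types of level $\frac{m+d}2$ attached to $E$. For these,
\[
R_\theta:=\coh^0_c(X^m_{\dot w}(1))[\theta]\cong\cInd_{E^\times U^{n+d}}^{\GL_2(F)}\theta
\]
is irreducible, minimal and supercuspidal. If $\operatorname{char}F=2$, $2n\leq d$ and $3\nmid m+d$, then $R_\theta$ is exceptional.
\end{thm}

Deligne-Lusztig constructions in higher rank have so far been developed mainly for unramified tori; see Chan--Ivanov \cite{CI21,CI23} for $\GL_N$, Nie \cite{Nie} for general groups, and Liu--Nie--Yu \cite{LNY} for arbitrary $p$. The closest result we know is due to Ivanov--Nie \cite{IN}. Using a different class of varieties, for $p>2$ and large $q$, they obtain every tame supercuspidal representation as a direct summand, and the regular ones exactly when $p$ does not divide the order of the Weyl group. They treat general groups and need no analogue of $(*)$, but their construction does not reach wild tori.

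The proof of Theorem \ref{thm:main} starts from the classification of Bushnell--Kutzko \cite{BK}. In Section \ref{sec:geom} we encode the order underlying the type of $\pi$ in a lattice over an extension of $F$. This defines $X$ and reduces its cohomology to that of a subvariety $Y$ of the unit group of the order. In Section \ref{sec:rep} we compute the cohomology of $Y$ by comparing two polarizations of the simple character. Several ideas are borrowed. The description of $Y$ by Moore matrices follows \cite[\S2.2]{DL} and \cite{CI21}, and the fibre product in Proposition \ref{prop:pair} is that of \cite[\S6]{DL}. The use of Lagrangians and the factorization into a Heisenberg part and a classical part appear in the tame case in \cite{Nie,IN} (in \cite{IN} the former is attributed to X.~Zhu). Base change of characters by the Dieudonn\'e determinant is due to Boyarchenko \cite{Bo}.

\section{Extended affine Deligne-Lusztig varieties and the case of $\GL_2$}

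\subsection{Notations and preliminaries}
Let $\varpi$ be a uniformizer of $F$ and $k=\mathbb F_q$. Let $\breve F$ be the completed maximal unramified extension, with integers $\breve\cO$ and Frobenius $\sigma$. A breve on an $\cO_F$-module means extension of scalars to $\breve\cO$. Put $G=\GL_N$ and $\fM=\Mat_N(F)$.

Varieties over $\bar k$ are taken up to perfection and identified with their $\bar k$-points. In mixed characteristic, loop groups are understood as in \cite{Zhu}. We ignore Tate twists and write $\sim$ for an isomorphism up to a shift of degrees. An \emph{affine fibration} is a morphism $u$ which \'etale locally is a projection with fibre an affine space; then $Ru_!u^*\cF\sim\cF$. Examples are torsors under connected unipotent groups, and maps of homogeneous spaces $\mathbf G/\bS\to\mathbf G/\bS'$ with $\bS'/\bS$ an affine space.

\subsection{The varieties}
Let $E/F$ be finite Galois and $\breve E=E\breve F$. Let $\Sigma$ be the finite set of automorphisms of $\breve E$ which induce $1$ or $\sigma$ on $\breve F$. We call those of the first kind \emph{inertial}, and fix one of the second kind, again denoted by $\sigma$. Let $I\subseteq G(\breve E)$ be the standard Iwahori subgroup and $K_r=1+\varpi^r\Mat_N(\cO_{\breve E})$ for $r\geq1$.

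\begin{Def}[{\cite[Definition 2.1]{Iv18}}]\label{def:X}
For a family $\underline w=(w_\gamma)_{\gamma\in\Sigma}$ in $G(\breve E)$ put
\begin{align*}
X^r_{\underline w}(1)&=\{gK_r\in G(\breve E)/K_r\colon g^{-1}\gamma(g)\in K_rw_\gamma K_r\text{ for all }\gamma\in\Sigma\},\\
\tG&=\{aK_r\in\breve E^\times I/K_r\colon a^{-1}K_rw_\gamma K_r\gamma(a)=K_rw_\gamma K_r\text{ for all }\gamma\in\Sigma\}.
\end{align*}
\end{Def}

The first set is locally closed. The group $G(F)$ acts on it, and on its cohomology, from the left, and $\tG$ from the right. We put $\coh^i_c(X)[\theta]=\coh^i_c(X,\Ql)\otimes_{\tG}\theta$.

\subsection{Structure of the varieties for $\GL_2$}
For the rest of this section, $N=2$ and $E/F$ is ramified, separable and quadratic, with involution $\tau$ and uniformizer $\varpi_E$. Put $d=\ord_E(\tau(\varpi_E)/\varpi_E-1)$. As in \cite{Iv20}, we use the variant of Definition \ref{def:X} with $E$ for $\breve E$, with $\Sigma=\{\tau\}$, and with level subgroup and relative position
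\[
K=\begin{pmatrix}1+\fp_E^{m+1}&\fp_E^m\\ \fp_E^{m+1}&1+\fp_E^{m+1}\end{pmatrix},\qquad
\dot w=\begin{pmatrix}0&\tau(c)^{-1}\\ c&0\end{pmatrix},\qquad \ord_E(c)=n\geq1.
\]
The element $\dot w$ of \cite{Iv20} has this form. The resulting set is $X^m_{\dot w}(1)$.

Identify $F^2$ with $E$, so that $\fM=E\oplus E\tau$. Let $\mathfrak A$ be the order of the lattice chain $(\fp_E^j)_j$, let $\fP$ be its radical and $U^j=1+\fP^j$. The element $\varpi_E^{-d}(\tau-1)$ kills $1$ and sends $\varpi_E$ to a uniformizer. So it lies in $\mathfrak A$ and together with $1$ spans $\mathfrak A/\fP$. Hence $\fP^j=\fp_E^j\oplus\fp_E^{j-d}(\tau-1)$, and
\begin{equation}\label{eq:lattices}
\fp_E^i+\fp_E^j\tau=\fp_E^i+\fP^{j+d}\qquad(j\geq i).
\end{equation}

\begin{prop}\label{prop:GL2}
For all $n\geq1$ and $m\geq0$ there are compatible isomorphisms
\[
X^m_{\dot w}(1)\cong G(F)/U_E^{m+1}U^{n+d+m},\qquad \tG\cong E^\times U^{n+d}/U_E^{m+1}U^{n+d+m},
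\]
under which $\operatorname{diag}(a,\tau(a))$ corresponds to $a\in E^\times$.
\end{prop}

\begin{proof}
A point has a representative $g$ with $\tau(g)=g\dot wj$, $j\in K$. If $x,y$ are the columns of $g$, the second column of this equation reads $\tau(cy)=j_{22}x+c\tau(c)j_{12}y$. Thus the matrix $(\tau(cy),y)$ lies in $gK$. It solves $g^{-1}\tau(g)=\dot w$ exactly. Hence $G(F)$ acts transitively.

Now take for $y\in F^2\otimes_FE=E\otimes_FE$ the primitive idempotent with $(a\otimes1)y=(1\otimes\tau(a))y$, and put $g_0=(\tau(cy),y)$. Both $\tau\otimes1$ and $1\otimes\tau$ send $y$ to $1-y$, so
\[
g_0^{-1}(a+b\tau)g_0=\begin{pmatrix}a&b/\tau(c)\\ \tau(bc)&\tau(a)\end{pmatrix}\qquad(a,b\in E).
\]
This lies in $K$ if and only if $a\in U_E^{m+1}$ and $b\in\fp_E^{n+m}$. It lies in $E^\times I$ if and only if $a\neq0$ and $b\in a\fp_E^n$. In the latter case it defines an element of $\tG$, and by transitivity all elements of $\tG$ arise in this way. Now apply \eqref{eq:lattices}.
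\end{proof}

\subsection{Generic characters}\label{sec:generic}
Put $s=n+d$ and $m=2n+d-1$, so that $m\geq s$. A character of $\tG$ is \emph{generic} if it is non-trivial on $U_E^m$. Fix a character $\psi$ of $F$ which is trivial on $\fp_F$ but not on $\cO_F$, and put $\psi_\alpha(1+x)=\psi(\tr\alpha x)$. A \emph{cuspidal type of level $s-\frac12$ attached to $E$} is a character of $E^\times U^s$ which equals $\psi_\alpha$ on $U^s$ for some $\alpha\in E$ of valuation $1-2s$. Its compact induction is irreducible, minimal and supercuspidal of that level \cite[\S15]{BH}.

\begin{proof}[Proof of Theorem \ref{thm:GL2}]
The formula for $R_\theta$ follows from Proposition \ref{prop:GL2}. We have $\tr(\fp_E^{1-d})=\fp_F$ and $\tr(\fp_E^{-d})=\cO_F$. So for $\alpha\in\fp_E^{1-2s}$ the character $\psi_\alpha$ is trivial on $U_E^{m+1}U^{2s}$, and it is non-trivial on $U_E^m$ exactly if $\ord_E(\alpha)=1-2s$. To identify generic characters with types, it remains to show that every character $\theta$ of $\tG$ equals such a $\psi_\alpha$ on $U^s$.

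Let $j\geq 2s$. If $j$ is odd, the commutators of $U^s$ and $U^{j-s}$ generate $U^j/U^{j+1}$. If $j$ is even, those of $\varpi_E$ and $U^j$ generate its trace zero part. So $\theta$ is trivial on $U^{2s}\cap\mathrm{SL}_2(F)$, and $\theta=\theta'\cdot(\phi\circ\det)$ with $\theta'$ trivial on $U^{2s}$. On $U^s$ we have $\theta'=\psi_\alpha$ with $\alpha\in\fP^{1-2s}/\fP^{1-s}$ fixed under conjugation by $\varpi_E$. The fixed points of $\varpi_E$ on $\fP^j/\fP^{j+1}$ are $\fp_E^j/\fp_E^{j+1}$, so we may take $\alpha\in E$. Then $\theta'$ is trivial on $U_E^{m+1}=U_E^{2s-d}$. Hence $\phi$ is trivial on the norms of this group. As $s>d$, these form $U_F^s=\det U^{2s}$ \cite[V, \S3]{Se}. So we may take $\phi=1$, as required.

Finally let $\operatorname{char}F=2$ and $3\nmid m+d$, and suppose that $R_\theta$ is ordinary, with Langlands parameter $\Ind_{E'/F}\xi$. Its Swan conductor $m+d$ is odd. So $E'/F$ is ramified, with odd invariant $d'$, and $m+d=m'+d'$, where the level $m'$ of $\xi$ is even. The central character $\theta|_{F^\times}$ has level $m/2$. It is the product of $\xi|_{F^\times}$, of level $m'/2$, and of the quadratic character of $E'/F$, of level $d'$. These two levels differ, as $3\nmid m'+d'$. Thus $m/2=\max(m'/2,d')>(m+d)/3$. This gives $m>2d$, and hence $2n>d$.
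\end{proof}

The first exceptional case is $d=3$, $n=1$. A general criterion for being exceptional is due to Kutzko \cite{Ku}.

\section{Varieties attached to orders in $\Mat_N(F)$}\label{sec:geom}

From now on $N$ is arbitrary and $\pi$ is an irreducible supercuspidal representation of $G(F)$. The notation special to $\GL_2$ is dropped.

\subsection{Simple types}\label{sec:types}
We use the following results of \cite{BK} (see \S3.1, in particular (3.1.13), and (3.3.1), (3.4.1), (5.1.1), (5.2.2), \S6.2, (8.4.1)). There is a field $F_\beta=F[\beta]\subseteq\fM$ of ramification index $e=e(\pi)$ and residue degree $f_\beta$, with integers $\cO_\beta$, uniformizer $\varpi_\beta$, residue field $k_\beta$ and centralizer $\Mat_m(F_\beta)$, together with the following data.
\begin{itemize}
\item[(T1)] An order $\fJ\supseteq\Mat_m(\cO_\beta)$ in $\fM$ with radical $\fJ^1$, and a two-sided ideal $\fH\subseteq\fJ^1$ (denoted $\fH^1$ in \cite{BK}). They are normalized by $F_\beta^\times$, and $\fJ/\fJ^1=\Mat_m(k_\beta)$, $\varpi_\beta\in\fH$, $(\fJ^1)^2\subseteq\fH$. Put $J^0=\fJ^\times$, $J^1=1+\fJ^1$, $H=1+\fH$ and $\tilde J=F_\beta^\times J^0$.
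\item[(T2)] A $\tilde J$-invariant character $\vartheta$ of $H$, such that $\langle x,y\rangle=\vartheta([1+x,1+y])$ is a non-degenerate pairing on $W=\fJ^1/\fH$. So $J^1$ has a unique irreducible representation $\eta$ containing $\vartheta$.
\item[(T3)] A representation $\tilde\lambda$ of $\tilde J$ with $\pi\cong\cInd_{\tilde J}^{G(F)}\tilde\lambda$. Its restriction $\lambda$ to $J^0$ is the tensor product of an extension of $\eta$ with an irreducible cuspidal representation of $J^0/J^1=\GL_m(k_\beta)$.
\end{itemize}
In level zero, $F_\beta=F$, $\fJ=\Mat_N(\cO_F)$, $\fH=\fJ^1$ and $\vartheta=1$.

Put $f=mf_\beta=N/e$. Embed the integers of the unramified extension of degree $m$ of $F_\beta$ into $\Mat_m(\cO_\beta)$, and let $\mu$ be their group of roots of unity of order prime to $p$. A superscript $\mu$ denotes the centralizer of $\mu$. The field $F[\mu]$ is unramified of degree $f$, and $\fM^\mu\cong\Mat_e(F[\mu])$. Number the primitive idempotents $\epsilon_i$ of $\cO_F[\mu]\otimes\breve\cO$ by $i\in\bZ/f=\{0,\dots,f-1\}$, so that $\sigma(\epsilon_i)=\epsilon_{i+1}$. We regard $x\in\breve\fM$ as a block matrix with blocks $x_{ij}=\epsilon_ix\epsilon_j$. Then $\breve\fM^\mu$ is the block diagonal.

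\begin{Def}
A \emph{datum} is a pair $(\fC,t)$, where $\fC$ is an order with $\cO_F[\mu]+\fH^\mu\subseteq\fC\subseteq\fJ^\mu$, and $t\in\varpi_\beta(J^1)^\mu$ normalizes $\fC$ and has separable characteristic polynomial in $\fM^\mu$.
\end{Def}

Fix a datum. The element $t\in\fH^\mu$ is topologically nilpotent and its determinant in $\fM^\mu$ has valuation one, so its characteristic polynomial is Eisenstein. Thus $L=F[\mu,t]$ is a separable field extension of degree $N$, and $\cO_L\subseteq\fC$. Put $C=\fC^\times=\mu\times(C\cap J^1)$ and $\tilde C=L^\times C=t^{\bZ}\ltimes C$.

\subsection{An auxiliary variety}
Let $\nu$ be a large integer. We regard $\bJ=(\breve\fJ/\varpi^\nu\breve\fJ)^\times$ as a connected algebraic group with Frobenius $\sigma$, and put $\Lang(h)=h^{-1}\sigma(h)$. Bold letters denote subgroups of $\bJ$; for example $\bH$ is the image of $1+\breve\fH$. The reduction modulo $\varpi^\nu$ is left out of the notation, also for the groups $J^0,H,C$ of $\sigma$-fixed points. Put
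\[
\bU=1+\sum_{i>j}\breve\fJ_{ij},\qquad \bU_0=1+\sum_{i>0}\breve\fJ_{i0},\qquad Y=\Lang^{-1}(\bU_0).
\]
Then $J^0$ acts on $Y$ from the left and $(J^0)^\mu$ from the right.

For a row $\phi\in\epsilon_0\breve\fJ$, let $\Delta(\phi)=\sum_{i=0}^{f-1}\sigma^i(\phi)$ be the matrix with rows $\sigma^i(\phi)$. Call $\phi$ \emph{regular} if $\Delta(\phi)\in\bJ$. Then $\sigma^f(\phi)=\sum_{i=0}^{f-1}c_i(\phi)\sigma^i(\phi)$ with unique $c_i(\phi)\in\breve\fJ_{0i}$.

Let $\bD$ be a connected closed $\sigma$-stable group with $\bH^\mu\subseteq\bD\subseteq\bJ^\mu$, which is the product of its blocks $\bD_i$. Put $D=\bD^\sigma$ and
\[
\bS_D=\{a\in\bJ\colon\epsilon_0a\in\bD_0\},\qquad
\bJ_D=\{h\in\bJ\colon\phi=\epsilon_0h^{-1}\text{ is regular and }c_0(\phi)\in\bD_0\}.
\]

\begin{lm}\label{lm:moore}
The variety $\bJ_D$ contains $Y$ and is stable under right multiplication by $\bS_D\bH$. The map $Y/D\to\bJ_D/\bS_D$ is an isomorphism.
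\end{lm}

\begin{proof}
Let $\phi_i=\epsilon_ih^{-1}$. We have $h\in Y$ if and only if $\sigma(h^{-1})\in\bU_0h^{-1}$, that is,
\[
\phi_i=\sigma(\phi_{i-1})-a_i\phi_0\quad(0<i<f),\qquad\phi_0=\sigma(\phi_{f-1})
\]
for some $a_i\in\breve\fJ_{i0}$. The first equations give $\phi_i=\sigma^i(\phi_0)-\sum_{j=1}^i\sigma^{i-j}(a_j\phi_0)$, so $h^{-1}\in\bU\Delta(\phi_0)$. The last one then says that $c_0(\phi_0)=\epsilon_0$ and $c_{f-j}(\phi_0)=\sigma^{f-j}(a_j)$. Thus $h\mapsto\phi_0$ identifies $Y$ with the variety of regular rows with $c_0=\epsilon_0$.

For $a\in\bD_0$ we have $c_0(a\phi)=\sigma^f(a)c_0(\phi)a^{-1}$. So $\bJ_D$ is stable under $\bS_D$, and $\bJ_D/\bS_D$ is the quotient by $\bD_0$ of the variety of regular rows with $c_0\in\bD_0$. Lang's theorem for $(\bD_0,\sigma^f)$ gives the isomorphism. Finally, the conditions defining $\bJ_D$ depend only on $h$ modulo $\breve\fH$.
\end{proof}

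\subsection{The lattice}
Let $\iota\colon L\to\breve E$ be an embedding into $\breve E$, with $E$ a Galois closure of $L$, whose $\breve F$-linear extension sends $\epsilon_0$ to $1$. Put $L'=\iota(L)\breve F$. Choose $0\neq v\in\iota(L)^N$ with $xv=\iota(x)v$ for all $x\in L$. The $\breve F$-span of the coordinates of $v$ is stable under $\iota(L)$, hence is $L'$. Comparing dimensions, we get a bijection
\[
\breve\fM\epsilon_0\longrightarrow L'^N,\qquad x\mapsto xv,
\]
which turns right multiplication by $L$ into scalar multiplication. So $\breve\fC v$ and $\breve\fJ_{i0}v$ are $\cO_{L'}$-lattices in $\epsilon_0L'^N$ and $\epsilon_iL'^N$. Let $\Lambda_0$ be the $\cO_{\breve E}$-span of $\breve\fC v$, and for $i\neq0$ let $\Lambda_i$ be that of $\breve\fJ_{i0}v$. Evaluating at $v$ shows:
\begin{itemize}
\item[(L1)] For $i\neq0$ we have $\breve\fJ_{ij}\Lambda_j\subseteq\Lambda_i$, and $\breve\fJ_{i0}=\{x\in\breve\fM_{i0}\colon x\Lambda_0\subseteq\Lambda_i\}$. Likewise $\breve\fC_{00}=\{x\in\breve\fM_{00}\colon x\Lambda_0\subseteq\Lambda_0\}$.
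\item[(L2)] We have $t\Lambda_i=\iota(t)\Lambda_i$, and $\tilde C$ is the stabilizer in $(\fM^\mu)^\times$ of the homothety class of $\Lambda_0$.
\end{itemize}
For the last claim, if $a\Lambda_0=z\Lambda_0$, then $z$ has the valuation of a power of $\iota(t)$, since $\Lambda_0$ and $a\Lambda_0$ come from $L'$. So we may assume $z=1$, and (L1) applies.

For a large integer $r$ put
\[
\Lambda=\varpi^r\Lambda_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_{f-1},\qquad\fE=\operatorname{End}(\Lambda),\qquad K=1+\varpi^r\fE,
\]
\[
X=\{gK\in G(\breve E)/K\colon g^{-1}\gamma(g)\in K\gamma(K)\text{ for all }\gamma\in\Sigma\}.
\]
If $g_0\cO_{\breve E}^N=\Lambda$ and $w_\gamma=g_0^{-1}\gamma(g_0)$, then $gK\mapsto gg_0K_r$ identifies $X$ with $X^r_{\underline w}(1)$.

Let $\dot X$ be the set of $g$ with $gK\in X$ and $g^{-1}\sigma(g)\in K$. Then $X=\dot X/K'$, where $K'=K\cap\sigma^{-1}(K)$. The resulting map $X\to G(\breve E)/K'$ is a morphism. Indeed, it is given by $x\mapsto(x,\sigma^{-1}(x))$ if we view $G(\breve E)/K'$ as an orbit in $G(\breve E)/K\times G(\breve E)/\sigma^{-1}(K)$.

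Below, $c$ denotes various constants independent of $r$. A matrix is \emph{bounded} if it lies in $\varpi^{-c}\Mat_N(\cO_{\breve E})$, and $x\equiv y$ means $x-y\in\varpi^{r-c}\Mat_N(\cO_{\breve E})$. By the shape of $\Lambda$, every $n\in1+\varpi^{r-c}\fE$ is bounded and satisfies
\begin{equation}\label{eq:column}
n\equiv1+\sum_{i\neq0}n_{i0}.
\end{equation}
In particular all elements of $K'$ are $\equiv1$.

Fix a smooth character $\theta$ of $\tilde C$. Choose $\nu_0\geq1$ such that $\theta$ is trivial on $\tilde C\cap\cN$, where $\cN=1+\varpi^{\nu_0}\cO_{\breve E}\breve\fJ$. We take $r$ large compared with $\nu_0$ and the constants $c$, and then $\nu$ so large that $1+\varpi^\nu\breve\fJ\subseteq K$. By (L1), $K$ contains the preimage of $\bU_0$. So $h\mapsto hK$ defines a morphism $Y\to X$.

\subsection{The group acting on the right}
Put $\tG=X\cap(\breve E^\times\GL(\Lambda)/K)$ and $\Gamma=X\cap(\GL(\Lambda)/K)$. As $\GL(\Lambda)$ normalizes $K$, the set $\tG$ is the group of all $aK\in\breve E^\times\GL(\Lambda)/K$ with $a^{-1}K\gamma(K)\gamma(a)=K\gamma(K)$ for all $\gamma$. For the same reason, the non-empty fibres of the map $gK\mapsto g\Lambda$ on $X$ are the $\Gamma$-orbits.

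\begin{lm}\label{lm:Gamma}
We have $\dot X\cap\breve E^\times\GL(\Lambda)\subseteq\tilde C\cdot(\cN\cap\GL(\Lambda))$. For a suitable $g_0$, the group $g_0^{-1}\tG g_0$ is the group of Definition \ref{def:X}.
\end{lm}

\begin{proof}
Let $a\in\dot X\cap z\GL(\Lambda)$. Multiplying by a power of $\varpi$, we may assume $z^{\pm1}$ bounded. Then $a_{0j}\equiv0$ for $j\neq0$. From $\sigma(a)-a\in z\varpi^r\fE$ we get
\[
\sigma(a_{i-1,j-1})\equiv a_{ij}\qquad\text{unless }j=0\neq i.
\]
For $\delta\neq0$ these congruences link the blocks $a_{j+\delta,j}$ $(0\leq j<f)$, one of which is in row $0$. So all off-diagonal blocks are $\equiv0$, the matrix $a$ is bounded, and $\sigma(a)\equiv a$. For inertial $\gamma$, the diagonal blocks of the relation $\gamma(a)\in aK\gamma(K)$ give $\gamma(a)\equiv a$ by \eqref{eq:column}. Using an element of trace one in $\breve E/\breve F$, and the surjectivity of $\sigma-1$ on $\breve\cO$, we find $a_0\in\fM^\mu$ with $a\equiv a_0$.

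Modulo $\varpi\fE$, the matrix $z^{-1}a$ differs from $z^{-1}a_0$ only in the blocks $(0,j)$ with $j\neq0$. Hence $a_0\Lambda=z\Lambda$. By (L2), $a_0\in\tilde C$, and $n=a_0^{-1}a$ lies in $\cN\cap\GL(\Lambda)$.

On $\Lambda\otimes\bar k$, the element $n$ acts trivially on the summand $\varpi^r\Lambda_0\otimes\bar k$ and on the quotient by it. The group generated by $C$ and $\iota(t)^{-1}t$ acts on both through an extension of an abelian group by a finite $p$-group, so it fixes a complete flag in each. Thus $\tG$ fixes a complete flag in $\Lambda\otimes\bar k$. Choose $g_0$ carrying the standard flag to it. Then $g_0^{-1}\tG g_0\subseteq\breve E^\times I/K_r$.
\end{proof}

It follows that $\tG=t^\bZ\Gamma$. Since $K'\subseteq\cN$, we also get a homomorphism $\tG\to\tilde C\cN/\cN$, whose kernel is a unipotent algebraic group. Through it, $\theta$ extends to a character of $\tG$, again denoted by $\theta$. The identity component of $\Gamma$ is unipotent, and $\theta$ is trivial on it.

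\subsection{Structure of $X$}

\begin{prop}\label{prop:structure}
Let $X^0=Y\Gamma\subseteq X$. Then $X=\coprod_{g\in G(F)/J^0}gX^0$ and $tX^0=X^0t$. The map $Y\times^C\Gamma\to X^0$ is an affine fibration.
\end{prop}

\begin{proof}
By (L1), the stabilizer of $\Lambda$ in $\bJ$ is $\bS'=\bS_C\cdot(1+\mathfrak d)$, where $\mathfrak d$ is the module of those $x\in\sum_{j\neq0}\breve\fJ_{0j}$ with $x\Lambda\subseteq\Lambda$. As $r$ is large, $1+\mathfrak d\subseteq\bH$. By Lemma \ref{lm:moore}, the set of lattices $\Omega=Y\Lambda$ equals $\bJ_C/\bS'$, and $Y/C\to\Omega$ is an affine fibration with fibre $\mathfrak d$. Now $X^0$ is the preimage of $\Omega$ in $X$, and $X^0\times_\Omega Y=Y\times\Gamma$. This proves the last claim. Also, $t$ normalizes $Y$ and $\Gamma$, so $tX^0=X^0t$.

Let $g\in\dot X$. An inertial $\gamma$ fixes the $\epsilon_i$, so $\gamma(\fE)\subseteq\varpi^{-c}\fE$, and therefore $g^{-1}\gamma(g)\in1+\varpi^{r-c}\fE$. Fix $z\in\breve E$ of trace one over $\breve F$, and let $h=\sum\gamma(zg)$, the sum being over inertial $\gamma$. Then
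\[
g=hn,\qquad h\in G(\breve F),\quad n\in1+\varpi^{r-c}\fE.
\]
We claim that we can arrange $n\equiv1$. If $f=1$, this is \eqref{eq:column}. Let $f>1$. Put $j=g^{-1}\sigma(g)\in K$ and $x=h^{-1}\sigma(h)=nj\sigma(n)^{-1}\in\breve\fM$. By \eqref{eq:column} we have $\sigma(n)^{-1}\epsilon_0\equiv\epsilon_0$, and therefore $nj\equiv1-\epsilon_0+x\epsilon_0$. So $\sigma(n)=x^{-1}nj$ is congruent to an element of $\breve\fM$. Thus $n\equiv n'$ for a bounded $n'\in1+\sum_{i\neq0}\breve\fM_{i0}$. This $n'$ lies in $1+\varpi^{r-c}\fE$, and we replace $(h,n)$ by $(hn',n'^{-1}n)$.

Now $h^{-1}\sigma(h)\equiv g^{-1}\sigma(g)\in K$. By \eqref{eq:column} and (L1), $h^{-1}\sigma(h)$ lies in $\breve\fJ^\times$ and has image in $\bU_0\bH$. By Lang's theorem, $h=g_1h_1$ with $g_1\in G(F)$ and $h_1\in\breve\fJ^\times$, and the image of $h_1$ lies in $Y\bH\subseteq\bJ_C$. So $g\Lambda=g_1h_1\Lambda\in g_1\Omega$, that is, $gK\in g_1X^0$.

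Finally, by Lemma \ref{lm:Gamma} the morphism $X\to G(\breve E)/K'\to G(\breve E)/\breve\fJ^\times\cN$ sends $g_1X^0$ to the class of $g_1$. Its image is the discrete set $G(F)/J^0$. So the translates of $X^0$ are disjoint, open and closed.
\end{proof}

\begin{cor}\label{cor:reduction}
We have $\coh^*_c(X)[\theta]=\cInd_{\tilde J}^{G(F)}\Xi_\theta$, where $\Xi_\theta$ is a graded representation of $\tilde J$ with central character $\theta|_{F^\times}$ and
\[
\Xi_\theta|_{J^0}\sim\coh^*_c(Y)\otimes_C\theta.
\]
Twisting $\theta$ by a character of $\tilde C/C=\tilde J/J^0$ twists $\Xi_\theta$ by the same character.
\end{cor}

\begin{proof}
Take $\Xi_\theta=\coh^*_c(\tilde JX^0)[\theta]$. We have $\tilde JX^0=\coprod_jX^0t^j$, so the restriction to $J^0$ is $\coh_c^*(X^0)\otimes_\Gamma\theta\sim\coh^*_c(Y)\otimes_C\coh^*_c(\Gamma)\otimes_\Gamma\theta$. Moreover $\coh^*_c(\Gamma)\sim\Ql[\pi_0(\Gamma)]$.
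\end{proof}

\section{Representations of $\GL_N(F)$}\label{sec:rep}

\subsection{Preliminaries on simple characters}

\begin{lm}\label{lm:cyclic}
For $a\in\fJ$, $b\in\fH$ and $x,y\in\fJ^1$ we have $\vartheta(1+ab)=\vartheta(1+ba)$ and $\langle xa,y\rangle=\langle x,ay\rangle$.
\end{lm}

\begin{proof}
For $a\in\fJ$, $u\in J^0$, $b\in\fJ^1$ and $u'=(1+ab)^{-1}u$ we have
\[
1+(a+u)b=(1+ab)\,u'(1+bu')u'^{-1},\qquad1+b(a+u)=(1+ba)(1+bu').
\]
Every element of $\fJ$ is a sum of units, so the first claim follows by induction from the $J^0$-invariance of $\vartheta$. Now take $a=-1$, $u=1+x$ and $b=y$. We get $\vartheta(1+xy)\vartheta(1+yx)^{-1}=\langle-y,x+y\rangle=\langle x,y\rangle$. So the second claim follows from the first.
\end{proof}

In particular $\langle\,,\rangle=\psi\circ\omega$, where $\psi$ is now a non-trivial character of $k$ and $\omega$ is $k$-bilinear. We extend $\omega$ to $\breve W=W\otimes\bar k$. It pairs the block $\breve W_{ij}$ only with $\breve W_{ji}$. Also, $\langle ax,x\rangle=1$ if $a\in k_\beta$ commutes with $x\in W$. Indeed, for odd $p$ this value is its own inverse, and for $p=2$ we write $a=b^2$ and get $\langle bx,bx\rangle$. So $\omega$ is alternating.

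The matrix units of $\Mat_m(\cO_\beta)$ give $\fJ=\Mat_m(\mathfrak j)$, $\fH=\Mat_m(\mathfrak h)$ and $W=\Mat_m(\mathfrak w)$, where $\mathfrak j\supseteq\cO_\beta$ is a local ring. By Lemma \ref{lm:cyclic}, $\vartheta$ is trivial on elementary matrices. The centralizer $\mathfrak w^0$ of $k_\beta$ in $\mathfrak w$ is the space of invariants of a group of order prime to $p$, so the pairing is non-degenerate on it. By the above, it is $\psi\circ\tr_{k_\beta/k}$ of a symplectic $k_\beta$-bilinear form.

\begin{lm}\label{lm:lagr}
If $(*)$ holds, then $\mathfrak w^0$ has a Lagrangian $k_\beta$-subspace normalized by $\varpi_\beta$.
\end{lm}

\begin{proof}
Conjugation by $\varpi_\beta$ is a symplectic automorphism, whose $e$-th power is trivial since $\varpi_\beta^e\in\varpi\cO_\beta^\times$. A minimal non-zero stable subspace $\mathfrak a$ is isotropic or non-degenerate. In the second case its eigenvalues are the conjugates over $k_\beta$ of some $\zeta\neq\pm1$, and they include $\zeta^{-1}$. Then the order of $\zeta$ divides $e$ and some $q^s+1$, contrary to $(*)$. So $\mathfrak a$ is isotropic, and we continue with $\mathfrak a^\perp/\mathfrak a$.
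\end{proof}

Fix a Lagrangian $k_\beta$-subspace $\mathfrak l\subseteq\mathfrak w^0$, normalized by $\varpi_\beta$ if $(*)$ holds. Let $\mathfrak r\subseteq\mathfrak j$ be the sum of $\cO_\beta$ and the preimage of $\mathfrak l$. This is a local ring with $\mathfrak r^\times/(1+\mathfrak h)=k_\beta^\times\times\mathfrak l$. The commutator pairing of $\vartheta$ vanishes on this quotient, so the restriction of $\vartheta$ to the corner $1+\mathfrak h$ extends to a character $\chi_1$ of $\mathfrak r^\times$.

For any local ring $\mathfrak r$, the Dieudonn\'e determinant $\GL_n(\mathfrak r)\to(\mathfrak r^\times)^{\rm ab}$ is a homomorphism which kills elementary matrices and multiplies the entries of diagonal ones \cite[\S2.2]{Ro}. Put
\[
\fR=\Mat_m(\mathfrak r),\qquad\chi=\chi_1\circ\det,\qquad M=(\fR^\times\cap J^1)^\mu.
\]
Then $\chi$ is a character of $\fR^\times$ extending $\vartheta$. Let $\bR,\bM\subseteq\bJ$ be the groups corresponding to $\fR^\times$ and $M$.

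\subsection{Local systems}
For a local system $\cL$ and a morphism $x$ we write $\cL(x)$ for $x^*\cL$, and we omit tensor signs. A rank one local system on a group is \emph{multiplicative} if $\cL(xy)\cong\cL(x)\cL(y)$. Let $\cL$ be the local system on $\bR$ such that $\Lang^*\cL$ is constant, with $\fR^\times$ acting by left translation through $\chi$. It satisfies $\sigma^*\cL\cong\cL$.

\begin{lm}\label{lm:mult}
The local system $\cL$ is multiplicative, and $\cL|_\bH$ is invariant under conjugation by $\bJ$. On $\bJ^1\times\bJ^1$, the sheaf $\cL([x,y])$ is the pull-back by $\omega$ of the Artin-Schreier sheaf of $\psi$.
\end{lm}

\begin{proof}
Let $R=\fR/\varpi^\nu\fJ$, and let $\cO_s$ be unramified of degree $s$ over $\cO_F$. Let $g=y^{-1}\sigma(y)\in(R\otimes\cO_s)^\times$. Up to a normalizing inverse, Frobenius acts on $\cL_g$ by $\chi(g')$, where $g'=\sigma^s(y)y^{-1}\in R^\times$.

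Consider two automorphisms of the right $R$-module $R\otimes\cO_s\cong R^s$. The first is $x\mapsto g\sigma(x)$. The second is the cyclic shift followed by $\operatorname{diag}(g',1,\dots,1)$. After extension of scalars to a large $\cO_{s'}$, each permutes $s$ free summands cyclically. Their $s$-th powers act on one summand by $g\sigma(g)\cdots\sigma^{s-1}(g)=y^{-1}g'y$ and by $g'$. So they become conjugate. Extension of scalars replaces a module by $s'$ copies of itself, so by Krull--Schmidt they are conjugate in $\GL_s(R)$. Taking determinants and dividing by the case $g=y=1$ gives
\[
\chi(g')=\chi_1\bigl(\det(g\mid R\otimes\cO_s)\bigr).
\]
This is multiplicative in $g$. By Chebotarev's theorem $\cL$ is multiplicative.

The ring $\{(a,b)\in\fJ^2\colon a-b\in\fH\}$ is also a matrix ring over a local ring. The character $\vartheta(a^{-1}b)$ of its unit group $J^0\ltimes H$ kills elementary matrices, so it factors through the determinant. The same argument gives a multiplicative local system on $\bJ\ltimes\bH$ extending $\cL|_\bH$. This proves the invariance.

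It also shows that the Frobenius function of $\cL|_\bH$ over $\mathbb F_{q^s}$ is the restriction of a $\GL_s(\fJ)$-invariant character of $1+\Mat_s(\fH)$, which equals $\vartheta$ on a corner. The proof of Lemma \ref{lm:cyclic} applies to this character. So its commutator pairing on $\Mat_s(W)$ is $\prod_{a,b}\langle x^{ab},y^{ba}\rangle$, in terms of the matrix entries. On $W\otimes\mathbb F_{q^s}$ this is $\psi\circ\tr\circ\,\omega$, which proves the last claim.
\end{proof}

\subsection{Two polarizations}
Let $[i]\in\{0,\dots,f_\beta-1\}$ be the residue of $i$ modulo $f_\beta$. The centralizer of $\mu\cap F_\beta$ consists of the blocks with $[i]=[j]$. Let $\bR_0$ be this centralizer in $\bR$, so that $\bR=\bH\bR_0$. Put
\[
\bV=1+\sum_{[i]>[j]}\breve\fJ_{ij},\qquad\bP=\bH\bR_0\bV,\qquad\bQ=\bH\bM\bU.
\]
For $\bA\subseteq\bJ$ write $\bA^1=\bA\cap\bJ^1$, and let $\bar\bA$ be the image in $\bar\bJ=\bJ/\bJ^1$. The space $\Mat_m(\mathfrak l)\otimes\bar k$ is the sum of its blocks, and is Lagrangian in $\sum_{[i]=[j]}\breve W_{ij}$. Hence $\bP^1/\bH$ and $\bQ^1/\bH$ are Lagrangian in $\breve W$, and $M/H^\mu$ is Lagrangian in $W^\mu$. Moreover $\bar\bP=\bar\bJ$, and $\bP\cap\bQ$ surjects onto $\bar\bQ=\bar\bU$. The group $\bP$ will produce an extension of $\eta$, while $\bQ$ is adapted to $Y$.

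\begin{lm}\label{lm:extend}
There are multiplicative local systems $\cL_\bP$ on $\bP$ and $\cL_\bQ$ on $\bQ$, which equal $\cL$ on $\bR$, resp.\ $\bH\bM$, and are trivial on $\bV$, resp.\ $\bU$. They agree on $\bP\cap\bQ$. Moreover, $\cL_\bP(\sigma x)\cong\cL_\bP(x)$ on $\bP^1\cap\sigma^{-1}\bP^1$ and $\cL_\bQ(\sigma x)\cong\cL_\bQ(x)$ on $\bQ\cap\sigma^{-1}\bQ$. These three groups, and their intersections with $\bJ^1$, are connected and unipotent.
\end{lm}

\begin{proof}
By a root subgroup we mean a group $1+\mathfrak a$, with $\mathfrak a$ a submodule of some $\breve\fJ_{ij}$, $i\neq j$. The commutator with a suitable $\sum z_i\epsilon_i\in\bR$ is an automorphism of it. So $\cL$ is trivial on the root subgroups in $\bR$.

By Lemma \ref{lm:mult}, the local system $(h,a,u)\mapsto\cL(h)\cL(a)$ on $\bH\rtimes(\bR_0\ltimes\bV)$ is multiplicative. The kernel of the product map to $\bP$ is isomorphic as a variety to $(\bH\cap\bR_0)\times(\bH\cap\bV)$, hence connected. On it the local system is $\cL(u)^{-1}$, which is trivial. So it descends to $\bP$. The same works for $\bH\rtimes(\bM\ltimes\bU)\to\bQ$.

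Each intersection has the form $1+\mathfrak a$ for a nilpotent ring $\mathfrak a=\bigoplus\mathfrak a_{ij}$. As a variety it is the product of $\bM$ and root subgroups. The local systems to be compared equal $\cL$ on $\bM$ and are trivial on the root subgroups.
\end{proof}

For $\bA\in\{\bP,\bQ\}$ put $Y_\bA=\Lang^{-1}(\bA)$ and $\bar Y_\bA=\Lang^{-1}(\bar\bA)\subseteq\bar\bJ$, and let $\rho\colon Y_\bA\to\bar Y_\bA$ be the projection. Consider the graded $J^0$-equivariant sheaves
\[
\cF^\pm_\bA=\bigoplus_iR^i\rho_!\Lang^*\cL_\bA^{\pm1}.
\]
The group $H$ acts on them through $\vartheta^{\pm1}$. Indeed, $\Lang(yh)=h^{-1}\Lang(y)h\cdot\Lang(h)$ for $y\in\bH$. So on each coset $\bH h\subseteq Y_\bA$ the sheaf $\Lang^*\cL_\bA$ is $H$-equivariantly isomorphic to $\Lang^*\cL|_\bH$.

\begin{prop}\label{prop:pair}
Let $\bA,\bB\in\{\bP,\bQ\}$. On $\bar Y_\bA\cap\bar Y_\bB$, the $J^0$-equivariant sheaf $(\cF^-_\bA\otimes\cF^+_\bB)^{J^1}$ is the pull-back by $\Lang$ of a constant graded sheaf on $\bar\bA\cap\bar\bB$. If $\bA=\bB$, its total rank is one.
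\end{prop}

\begin{proof}
We write direct images with compact support as integrals. Apply the K\"unneth formula, and divide the variety of pairs $(h_1,h_2)\in Y_\bA\times Y_\bB$ with $\bar h_1=\bar h_2$ by $J^1$. In the coordinates $a=\Lang(h_1)$, $b=\Lang(h_2)$, $y=h_1^{-1}h_2$, our sheaf is the pull-back of the cohomology of the complex
\[
\mathcal M(g)=\int_{a\sigma(y)=yb,\ \bar a=g}\cL_\bA^{-1}(a)\cL_\bB(b)\qquad(g\in\bar\bA\cap\bar\bB),
\]
where $a\in\bA$, $b\in\bB$, $y\in\bJ^1$. For $y,y'\in\bJ^1$ define
\[
\cT(g,y,y')=\int_{a\sigma(a')y'=yb\sigma(b'),\ \bar a=g}\cL_\bA^{-1}(aa')\cL_\bB(bb'),
\]
where the variables are $a\in\bA$, $a'\in\bA^1$, $b\in\bB$, $b'\in\bB^1$. The substitution $(a,b,y)\mapsto(a'a,b'b,a'yb'^{-1})$ shows that $\int_y\cT(g,y,\sigma(y))\sim\mathcal M(g)$. For $u\in\bA^1$ and $v\in\bB^1$, translating the variables gives
\begin{align}
\cT(g,uyv,y')&\cong\cL_\bA^{-1}(u)\cL_\bB^{-1}(v)\cT(g,y,y'),\label{eq:T1}\\
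\cT(g,y,\sigma(u)y'\sigma(v))&\cong\cL_\bA(u)\cL_\bB(v)\cT(g,y,y').\label{eq:T2}
\end{align}

Suppose that the stalk of $\cT$ at $(g,y,y')$ is non-zero. Take $u\in\bA^1\cap\bB^1$ and $v=y^{-1}u^{-1}y$ in \eqref{eq:T1}. By Lemma \ref{lm:extend}, the local system $u\mapsto\cL([u,y^{-1}])$ is then trivial. By Lemma \ref{lm:mult}, $y$ is orthogonal to the intersection of the two Lagrangians. Hence $y\in\bA^1\bB^1$.

The product map $\bA^1\times\bB^1\to\bA^1\bB^1$ is an affine fibration, and $\cT(g,uv,\sigma(uv))\cong\cT(g,1,1)$ by \eqref{eq:T1} and \eqref{eq:T2}. Therefore
\[
\mathcal M(g)\sim\cT(g,1,1).
\]
The substitution $(a,b)\mapsto(xa,xb)$ shows that this complex becomes constant after pull-back to $\bA\cap\bB$. That group surjects onto $\bar\bA\cap\bar\bB$ with connected kernel, so the cohomology sheaves of $\mathcal M$ are constant.

Finally let $\bA=\bB$ and $g=1$. The solutions of $a\sigma(a')=b\sigma(b')$ are given by $a'=xb'$, $b=a\sigma(x)$ with $x\in\bA^1\cap\sigma^{-1}\bA^1$. They form an affine space, on which the integrand $\cL_\bA(\sigma x)\cL_\bA^{-1}(x)$ is trivial.
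\end{proof}

\begin{cor}\label{cor:kappa}
There is an extension $\kappa$ of $\eta$ to $J^0$, such that $\cF^+_\bQ$ is the constant sheaf $\kappa$, placed in one degree. Moreover, $\lambda\cong\kappa\otimes\varrho$ for an irreducible cuspidal representation $\varrho$ of $\GL_m(k_\beta)$.
\end{cor}

\begin{proof}
The stalks of $\cF^+_\bA$ and $\cF^-_\bA$ are multiples of $\eta$ and $\eta^\vee$. By the case $\bA=\bB$ of the proposition, the multiplicities are one. Right multiplication by $\bR$ preserves $Y_\bP$ and $\Lang^*\cL_\bP$, and $\bR$ surjects onto $\bar Y_\bP=\bar\bJ$ with connected kernel. So $\cF^-_\bP$ is constant. As $\bar\bJ$ is connected, it is given by a representation $\kappa^\vee$ of $J^0$ extending $\eta^\vee$. Now $\cF^+_\bQ=\kappa\otimes(\kappa^\vee\otimes\cF^+_\bQ)^{J^1}$, and the case $(\bP,\bQ)$ gives the first claim.

Two extensions of $\eta$ differ by a character of $\GL_m(k_\beta)$. Unless this group is $\GL_2(\mathbb F_2)$, such a character factors through the determinant, and the second claim follows from (T3).

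In the remaining case the only cuspidal representation is the sign character, so $\lambda$ is $\kappa$ or $\kappa\otimes\mathrm{sgn}$. Here $f_\beta=1$ and $\bP=\bR$, whence $Y_\bP=J^0\bR$ and $\kappa=\Ind_{\fR^\times}^{J^0}\chi$. Since $\chi$ kills elementary matrices, $\kappa$ has a non-zero vector fixed by the upper unitriangular subgroup of $\GL_2(\mathfrak j)$. This subgroup is the intersection of $\tilde J$ with the unipotent radical of a proper parabolic subgroup. If $\lambda$ had such a vector, then $\pi$ would have a non-zero Jacquet module. So $\lambda=\kappa\otimes\mathrm{sgn}$.
\end{proof}

\subsection{The cohomology of $Y$}

\begin{prop}\label{prop:Y}
There is a character $\xi$ of $\mu$ such that $\coh^*_c(Y)\otimes_{\mu\times M}(\xi\otimes\chi)$ is $\lambda$, placed in one degree.
\end{prop}

\begin{proof}
Put $Z=\bJ_M/\bS_M\bH$. By Lemma \ref{lm:moore}, $Y/M\to Z$ is an affine fibration. Let $\bU'\subseteq\bU$ be the subgroup with trivial last row. Then $\bQ'=\bH\bM\bU'$ lies in $\bQ\cap\sigma^{-1}\bQ$. We claim that $Y_\bQ$ is a $\bQ'$-torsor over $Z$.

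We compute modulo $\breve\fH$. The rows $\phi_i$ of $h^{-1}$ come from a point $h\in Y_\bQ$ if and only if
\[
\sigma(\phi_{i-1})\in\bM_i\phi_i+\sum_{j<i}\breve\fJ_{ij}\phi_j\qquad(0\leq i<f).
\]
The conditions with $i>0$ say that $h^{-1}=b\Delta(\phi_0)$ with $b\in\bM\bU$. The condition with $i=0$ then says that $c_0(\phi_0)\in\bM_0$ and
\[
\sigma(b_{f-1,j-1})=-\sigma(b_{f-1,f-1})c_j(\phi_0)\qquad(0<j<f).
\]
So the last row of $b$ is determined by its diagonal block, and there is no condition on the other rows. This proves the claim.

By Lemma \ref{lm:extend}, $\cG=\Lang^*\cL_\bQ$ is invariant under $\bQ'$, so it descends to $Z$. Since $\cL_\bQ$ is trivial on $\bU_0$, the sheaf $\cG|_Y$ is $J^0$-equivariantly trivial. As $J^0\backslash Y=\bU_0$ is connected, the descended sheaf on $Y/M$ is $Y\times^M\chi'$ for a character $\chi'$ of $M$. This character gives the left action of $M$ on the stalk at the image of $1$. That stalk is the space of sections of $\cG|_\bM$, so $\chi'=\chi$. With Corollary \ref{cor:kappa} we get
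\begin{equation}\label{eq:factor}
\coh^*_c(Y)\otimes_M\chi\sim\coh^*_c(Y_\bQ,\cG)\sim\kappa\otimes\coh^*_c(\bar Y_\bQ).
\end{equation}

The group $\mu$ normalizes $\bQ$ and $\cL_\bQ$. So it acts from the right on all these objects, commuting with $J^0$. Both $J^0\backslash Y$ and $J^0\backslash\bar Y_\bQ$ are connected. Hence \eqref{eq:factor} is $\mu$-equivariant up to a twist by a character.

Now $\bar Y_\bQ=\Lang^{-1}(\bar\bU)$ is a classical Deligne-Lusztig variety for $\GL_m(k_\beta)$ and its elliptic torus $\mu$. Its quotient by $\bar\bU'$ is affine: by the computation above, it is the variety of regular rows modulo $\breve\fJ^1$ with $c_0=\epsilon_0$. So the isotypic part of a character of $\mu$ in general position is concentrated in one degree, irreducible and cuspidal \cite[6.8, 8.3, 9.9]{DL}. All irreducible cuspidal representations of $\GL_m(k_\beta)$ arise in this way \cite{Gr}. We choose $\xi$ so as to obtain $\varrho$.
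\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The pairing is non-degenerate on $W^\mu=(J^1)^\mu/H^\mu$, and $M/H^\mu$ is Lagrangian in it. Hence $(J^1)^\mu$ permutes transitively the characters of $M$ which extend $\vartheta|_{H^\mu}$.

Suppose first that $(*)$ holds. Take $\fC=\fR^\mu$, so that $C=\mu\times M$. It is normalized by $\varpi_\beta$, by the choice of $\mathfrak l$, and by $(J^1)^\mu$. So some $t\in\varpi_\beta(J^1)^\mu$ fixes $\chi|_M$. Multiplying $t$ by an element of the open subgroup $H^\mu$, we make its characteristic polynomial separable. Then $(\fC,t)$ is a datum, and $\xi\otimes\chi$ extends to a character $\theta$ of $\tilde C$. By Corollary \ref{cor:reduction} and Proposition \ref{prop:Y}, $\Xi_\theta$ is an extension of $\lambda$ to $\tilde J$, placed in one degree. After twisting $\theta$ by a character of $\tilde C/C$ it equals $\tilde\lambda$. This proves (ii), and (i) in this case.

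If $(*)$ fails, take $\fC=\cO_F[\mu]+\fH^\mu$ and any $t\in\varpi_\beta H^\mu$ with separable characteristic polynomial. Let $\theta$ extend the character $\xi\otimes\vartheta$ of $C=\mu\times H^\mu$. By the transitivity above, $\Ind_{H^\mu}^{(J^1)^\mu}\vartheta$ is a multiple of $\Ind_M^{(J^1)^\mu}\chi$. Since $\mu\times(J^1)^\mu$ acts on $Y$, Proposition \ref{prop:Y} shows that $\Xi_\theta|_{J^0}$ is a non-zero multiple of $\lambda$, placed in one degree. Having a central character, $\Xi_\theta$ is semisimple. So it is a sum of twists of $\tilde\lambda$ by characters of $\tilde J/J^0$, and these induce unramified twists of $\pi$. After twisting $\theta$, one of them is $\pi$. This proves (i).

If $e=N$, then $L/F$ is totally ramified, and we may choose the Frobenius lift $\sigma\in\Sigma$ to fix $\iota(L)$. Then $\sigma(K)=K$, and $X$ lies in the discrete set of $\sigma$-fixed points of $G(\breve E)/K$. This proves (iii). \qed

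\subsection{Remark on condition $(*)$}

\begin{prop}\label{prop:nogo}
Let $N=3$ and $q\equiv2\bmod3$. Let $L=F[t]$ with $t^3=\varpi$, and let $\pi$ be a supercuspidal representation attached to $\beta=t^{-2}$, on which $\varpi$ acts trivially. Then $\pi\not\cong\coh^0_c(X)[\theta]$ for every zero-dimensional extended affine Deligne-Lusztig variety $X$ and every character $\theta$.
\end{prop}

\begin{proof}
Otherwise, decomposing $X$ into $G(F)\times\tG$-orbits gives $\pi\cong\cInd_S^{G(F)}\theta'$. Here $\theta'$ is a character of an open subgroup $S$ which contains the center and is compact modulo it. As $e(\pi)=3$, the map $\ord_F\circ\det\colon S\to\bZ$ is surjective. So $S$ normalizes an Iwahori subgroup. We may assume that this is the unique Iwahori subgroup $I_F$ normalized by $t$.

The element $t$ generates a Sylow $3$-subgroup of $t^\bZ I_F/\varpi^\bZ$. So we may assume $t\in S$, and then $g^{-1}tg\in S$ only for $g\in L^\times S$. The same holds for $\tilde J\supseteq L^\times$ in place of $S$. We compute the character of $\pi$ at the elliptic regular element $t$ in both ways, by the Frobenius formula \cite[Appendix]{BH96}. This gives
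\[
\tr\tilde\lambda(t)=[L^\times:L^\times\cap S]\,\theta'(t).
\]
The space $W$ is a plane over $k$ on which $t$ has no non-zero fixed vector. So $\dim\tilde\lambda=q$, and $t$ has trace one on $\operatorname{End}(\tilde\lambda)$, which is a sum of lines indexed by $W$. Thus $\tr\tilde\lambda(t)\in\bZ[\zeta_3]$ has norm one, and the index above is one. Reducing modulo $1-\zeta_3$ gives $q\equiv1\bmod3$, a contradiction.
\end{proof}

In particular, expectation (E) of \cite[\S1]{Iv18}, that zero-dimensional varieties suffice for totally tamely ramified tori, cannot hold for all minimal characters. By Theorem \ref{thm:main}, zero-dimensional varieties do suffice for all $\pi$ with $e(\pi)=N$, tame or wild, when $(*)$ holds.

\end{document}
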